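\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\Bl}{\mathrm{Bl}\,\mathbb{P}^{3}}
\newcommand{\half}{\tfrac{1}{2}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\title[Key varieties via six-pointed elliptic curves]{Key varieties for prime
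$\mathbb{Q}$-Fano threefolds of genus one with six
$\frac{1}{2}(1,1,1)$-singularities via six-pointed elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E30, 14N05}

\begin{document}

\begin{abstract}
Takagi characterized two classes of prime $\mQ$-Fano $3$-folds of genus one
with six $\frac12(1,1,1)$-singularities as linear sections of key varieties of
dimensions ten and four. We give a short proof of his theorem, in full
generality and for both classes at once. The key varieties are pulled back from
one family of six-pointed curves of genus one over the cone over
$\mathrm{G}(2,5)$. Their singularities, and those of their linear sections, are
controlled by comparing Picard numbers with a smooth crepant model. No
higher-dimensional Sarkisov link and no computer calculation is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

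\section{Introduction}

\subsection{Background and previous research}

A \emph{$\mQ$-Fano variety} is a normal complex projective variety with
terminal singularities and ample anticanonical class. A $\mQ$-Fano $3$-fold $X$
is \emph{prime} if $-K_X$ generates its group of Weil divisors modulo numerical
equivalence, and its \emph{genus} is $h^0(-K_X)-2$.

Mukai \cite{Mu} described many smooth prime Fano $3$-folds as linear sections
of fixed varieties of higher dimension, now called \emph{key varieties}. Prime
$\mQ$-Fano $3$-folds of genus at least two with
$\frac12(1,1,1)$-singularities were studied by Takagi \cite{Ta1} by means of
Sarkisov links. In \cite{Ta2} he turned to genus one, and found key varieties
for two classes of $3$-folds with six singular points. His proof extends the
Sarkisov links to dimensions ten and four and analyzes every step of the
extended links, partly by computer. The aim of this paper is to give a simpler
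proof of the main theorem of \cite{Ta2}.

\subsection{Sarkisov link}

Let $X$ be a prime $\mQ$-Fano $3$-fold whose singularities are all of type
$\frac12(1,1,1)$. Let $\widehat f\colon\widehat X\to X$ be the blow-up of one of
them, with exceptional divisor $\widehat E$. The links that concern us have the
form
\begin{equation}\label{eq:link}
\xymatrix{& \widehat{X}\ar@{-->}[rr]\ar[dl]_{\widehat{f}}\ar[dr]^{\widehat{g}}
& &\widetilde{X}\ar[dr]^{\widetilde{f}}\ar[dl]_{\widetilde{g}}\\
X& &\overline{X} & & Y.}
\end{equation}
Here $-K_{\widehat X}$ is nef and big, the morphism $\widehat g$ to the
anticanonical model is a flopping contraction,
$\widehat X\dashrightarrow\widetilde X$ is its flop, and $\widetilde f$ is an
extremal divisorial contraction, which maps a divisor $\widetilde E$ onto a
curve $C\subset Y$.

\subsection{The two classes}

Fix five points $\mathsf q_1,\dots,\mathsf q_5\in\mP^3$ \emph{in general
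position}, meaning that any four of them span $\mP^3$. All such quintuples are
projectively equivalent.

\begin{defn}
A \emph{$\mathrm{dP}_2$} is a double cover of $\mP^3$ branched along a quartic
surface $B$ which is singular exactly at $\mathsf q_1,\dots,\mathsf q_5$, each
singularity being of type $A_1$ or $A_2$.
\end{defn}

For $Y=\mP^3$ or a $\mathrm{dP}_2$, the pull-back $\sO_Y(1)$ of
$\sO_{\mP^3}(1)$ is the ample generator of $\Pic Y$.

\begin{defn}[\cite{Ta2}]\label{def:types}
Let $X$ be as above, of genus one and with six singular points. Suppose that the
blow-up of a singular point $\mathsf p$ starts a link \eqref{eq:link} in which
$\widetilde L:=\widetilde f^*\sO_Y(1)$ satisfies
\begin{equation}\label{eq:L}
\widetilde L=-2K_{\widetilde X}-\widehat E_{\widetilde X},
\end{equation}
where $\widehat E_{\widetilde X}$ is the strict transform of $\widehat E$. With
respect to $\mathsf p$, the $3$-fold $X$ is of

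\smallskip
\noindent\textbf{Type $R$} if $Y=\mP^3$, and $C$ has degree $12$, geometric
genus $7$, and non-planar triple points at $\mathsf q_1,\dots,\mathsf q_5$, each
resolved by one blow-up;

\smallskip
\noindent\textbf{Type $I\!R$} if $Y$ is a $\mathrm{dP}_2$, and $C$ is an elliptic
curve of degree $4$ passing through the five singular points of $Y$.
\end{defn}

\subsection{Main result}

A \emph{linear section} of codimension $c$ of a variety in a weighted projective
space is a subvariety of codimension $c$ cut out by $c$ forms of weight one.

\begin{thm}[Takagi \cite{Ta2}]\label{thm:main}
Let $\mathsf q_1,\dots,\mathsf q_5$ be in general position.
\begin{enumerate}
\item[(1)] There is a terminal $\mQ$-factorial $\mQ$-Fano variety
$\mathscr R\subset\mP(1^{10},2^5)$ of dimension $10$, with an action of
$\mathfrak S_6$ and with $-K_{\mathscr R}=\sO_{\mathscr R}(8)$, such that:
\begin{enumerate}
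\item[(1-1)] every $3$-fold of Type $R$ is a linear section of $\mathscr R$ of
codimension $7$;
\item[(1-2)] every linear section of $\mathscr R$ of codimension $7$ having only
six $\half$-singularities is of Type $R$ with respect to each of them.
\end{enumerate}
\item[(2)] For every $\mathrm{dP}_2$ there is a terminal $\mQ$-factorial
$\mQ$-Fano variety $\mathscr{IR}\subset\mP(1^4,2^5)$ of dimension $4$, with
$-K_{\mathscr{IR}}=\sO_{\mathscr{IR}}(2)$, such that:
\begin{enumerate}
\item[(2-1)] every $3$-fold of Type $I\!R$ whose link ends at this
$\mathrm{dP}_2$ is a linear section of $\mathscr{IR}$ of codimension $1$;
\item[(2-2)] every linear section of $\mathscr{IR}$ of codimension $1$ having
only six $\half$-singularities is of Type $I\!R$ with respect to one specified
$\half$-singularity of $\mathscr{IR}$.
\end{enumerate}
\end{enumerate}
\end{thm}

The proof rests on the fibration defined by the coordinates of weight one. After
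six points are blown up, a key variety becomes a family of curves of genus one
over a projective space, and its canonical class is pulled back from the base.
It is birational over that base to a smooth variety $T$ with the same property,
namely a projective bundle over a blow-up of $Y$. Thus the two are crepant. The
Picard number of $T$ is $7$, while the six exceptional divisors and an ample
class already give seven independent line bundles on the other side. This forces
the key variety to be $\mQ$-factorial and terminal (Lemma~\ref{lem:compare}).
The same lemma matches its $3$-dimensional linear sections with blow-ups of
curves.

This argument replaces the higher-dimensional links of \cite{Ta2}, the
computation of singular loci, the classification results for contractions of
$3$-folds and $4$-folds, and the division of Type $I\!R$ into two cases. It also
gives equations for $\mathscr{IR}$, and the $\mathfrak S_6$-symmetry comes from
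permuting indices. It does not reprove the results of \cite{Ta2} that go beyond
Theorem~\ref{thm:main}, such as the description of the singular loci of the key
varieties.

Several ingredients are taken from earlier work. From \cite{Ta2} come the use of
the Segre cubic, the projective bundles over it and over its double cover, and
the unprojection of the Pfaffians of a matrix $q(x)+r$. So do the idea of
finding the Picard number of a section by deformation, and the numerical
argument in Step~3 of Proposition~\ref{prop:link}. Section~\ref{sec:cone} is
modelled on the work of Lekili and Polishchuk \cite{LP}. They identified
$\mathrm G(2,5)$ with one of Smyth's compactifications \cite{Sm} of
$\mathcal M_{1,6}$, and showed that their affine moduli space for $m+1$ points is
the universal affine curve for $m$ points. Symmetric equations for such
families, in skew-symmetric parameters, were given by Stevens \cite{St}. We write
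the equations in the form of the Frobenius--Stickelberger identity \cite{FS};
similar relations are used for modular curves in \cite{BGP}. We prove everything
that we need from these sources.

\subsection{Structure of the paper}

Section~\ref{sec:proj} constructs $T$ and describes the curves $C$ as degeneracy
loci. Section~\ref{sec:cone} constructs the family of curves. In
Section~\ref{sec:key} we define the key varieties and compare them with $T$. The
assertions on linear sections are proved in Section~\ref{sec:proof}.

\medskip
\noindent\textbf{Notation and Conventions.}
Projective spaces and bundles parametrize lines. A \emph{$\half$-singularity} is
a germ isomorphic to $(\mC^n/\{\pm1\},0)$. A divisor and its pull-backs are often
denoted by the same letter. We use Kawamata--Viehweg vanishing, the base point
free theorem and the log minimal model program for $3$-folds as in \cite{KM},
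together with the following standard facts.
\begin{itemize}
\item For $m\ge4$, the ideal of $m$ points in linearly general position in
$\mP^{m-2}$ is generated by quadrics. Their coordinate ring is Gorenstein with
$h$-vector $(1,m-2,1)$.
\item A $2\times3$ matrix of linear forms is \emph{$1$-generic} if no invertible
scalar row and column operations produce a zero entry. Its maximal minors then
generate a prime ideal of codimension two \cite[Thm.~6.4]{Ei}.
\item A constructible sheaf on an affine variety of dimension $d$ has no
cohomology in degrees greater than $d$ (Artin vanishing)
\cite[Thm.~3.1.13]{La}.
\item The automorphism group of $\mathrm G(2,5)$ is $\mathrm{PGL}_5$ \cite{Ch}.
\item Flops of terminal $3$-folds exist and preserve the analytic types of the
singularities (\cite{Ko}, \cite[Thms.~6.14 and 6.15]{KM}).
\end{itemize}

\section{Projective geometry at the end of the Sarkisov links}\label{sec:proj}

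\subsection{The Segre cubic and its double cover}

Let $\Bl$ be the blow-up of $\mP^3$ at $\mathsf q_1,\dots,\mathsf q_5$. Denote
by $P_1,\dots,P_5$ the exceptional planes and by $L$ the class of a plane of
$\mP^3$, and put
\[
M:=2L-P_1-\dots-P_5,\qquad V:=H^0(\Bl,M)\simeq\mC^5.
\]
Then $M$ is free, $L+M$ is ample, $-K_{\Bl}=2M$, and
\[
M^3=3,\qquad L\cdot M^2=4,\qquad P_i\cdot M^2=1.
\]
Let $z\colon\Bl\to\mP(V^*)$ be the morphism given by $M$. We also view $z$ as a
section of $V^*\otimes\sO(M)$. Its image is a nondegenerate hypersurface of
degree dividing $3$, so it is a cubic: the Segre cubic. A curve contracted by
$z$ meets some $P_i$ without lying in it, and hence lies on all the quadric
cones in $V$ with vertex $\mathsf q_i$. So only the ten lines
$\overline{\mathsf q_i\mathsf q_j}$ are contracted.

For Type $R$ put $Y':=\Bl$. For Type $I\!R$, fix a $\mathrm{dP}_2$. The strict
transform $B'\in|2M|$ of $B$ is smooth, and we let $Y'$ be the double cover of
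$\Bl$ branched along $B'$. It is smooth and $-K_{Y'}=M$. We write $\iota$ for the
covering involution. In both cases there is a birational morphism $Y'\to Y$. Its
exceptional locus consists of five prime divisors, again denoted by $P_i$, and
the maximal ideal of the point over $\mathsf q_i$ pulls back to $\sO(-P_i)$.

\begin{lem}\label{lem:dP2}
\begin{enumerate}
\item For Type $I\!R$, there is a quadratic form $b$ on $V^*$ such that $Y'$ is
given by $s^2=b(z)$, where $s$ is the fiber coordinate of $\sO(M)$. The radical of
$b$ contains no point of the Segre cubic, and $\rank b\ge4$.
\item For both types, $\Pic Y'$ is finitely generated of rank $6$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take the $\mathsf q_i$ to be the coordinate points and $(1:1:1:1)$. The
quartics singular at the first four are spanned by the $19$ monomials with
exponents at most two, and singularity at the fifth imposes four independent
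conditions. The resulting $15$-dimensional space is $S^2V$, since the Segre cubic
lies on no quadric. This gives $b$. The smooth surface $B'=\{b(z)=0\}$ would be
singular at any point where $z$ lies in the radical. So the projectivized radical
misses a hypersurface, and is at most a point.

(2) Only Type $I\!R$ needs proof. Let $U=Y'\setminus\{s=0\}$. The morphism
$z/s\colon U\to V^*$ is proper and contracts only finitely many curves. Artin
vanishing and the Leray spectral sequence give $H^4(U,\mQ)=0$, so
$H^2_c(U,\mQ)=0$ by Poincar\'e duality. Hence $H^2(Y',\mQ)$ injects into the
cohomology of $\{s=0\}$, on which $\iota$ acts trivially. It follows that
$H^2(Y',\mQ)=H^2(\Bl,\mQ)=\mQ^6$. Finally $H^1(\sO_{Y'})=0$, as $-K_{Y'}$ is nef
and big.
\end{proof}

\subsection{The projective bundle $T$}

For each type we now define a vector space $W$, a quotient bundle
$W\otimes\sO_{Y'}\to\sQ$ of rank two with $\det\sQ=-K_{Y'}$, and a quadratic map
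$q\colon W\to\wedge^2V$ whose values are decomposable.

\smallskip
\noindent\textbf{Type $R$.} Let $W=V\oplus V$, let $\sQ=\sO(M)^{\oplus2}$ with the
evaluation map, and let $q(x_1,x_2)=x_1\wedge x_2$.

\smallskip
\noindent\textbf{Type $I\!R$.} Let $W=\mC^2\oplus\mC^2$, with the sum
$\langle\ ,\ \rangle$ of the two determinant forms. For $a\in\mC$ and a
$2\times2$ matrix $D$, the endomorphism
\[
\begin{pmatrix}aI&D\\ \operatorname{adj}D&-aI\end{pmatrix}
\]
of $W$ is traceless and self-adjoint, and its square is the scalar $a^2+\det D$.
Since $a^2+\det D$ is a nondegenerate quadratic form in five variables, there is
a linear map $\gamma$ from $V^*$ to the space of these endomorphisms with
$\gamma(v)^2=b(v)$. The kernel of $\gamma$ lies in the radical of $b$.

Hence the self-adjoint maps $\gamma(z)\pm s$ vanish nowhere on $Y'$. They have
even rank and their product is zero. So both have rank two, and
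\[
\sE:=\ker(\gamma(z)-s)=\operatorname{im}(\gamma(z)+s)
\]
is a subbundle of $W\otimes\sO_{Y'}$. Let $\sQ$ be the quotient. The skew form
$\langle(\gamma(z)-s)\,\cdot\,,\cdot\,\rangle$ identifies $\det\sQ$ with $\sO(M)$.
Define the skew form $q(x)$ on $V^*$ by
\[
q(x)(v,v'):=\langle\gamma(v)x,\gamma(v')x\rangle .
\]
Self-adjointness gives $\gamma(v)x\in x^\perp$. Thus, for $x\ne0$, the form $q(x)$
is pulled back from the symplectic plane $x^\perp/\mC x$ by the map
\begin{equation}\label{eq:spin}
V^*\to x^\perp/\mC x,\qquad v\mapsto\gamma(v)x .
\end{equation}
In particular it is decomposable.

\begin{defn}
For a subspace $A\subset W$, let $T_A\subset Y'\times\mP(A)$ be the zero scheme of
the composite $\sO_{\mP(A)}(-1)\to W\otimes\sO\to\sQ$. Put $T:=T_W$.
\end{defn}

The variety $T$ is a projective bundle over $Y'$. It is smooth of dimension
$\dim W$ and has Picard number $7$. Let $H$ be the hyperplane class of $\mP(A)$
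and let $n=\dim A\ge3$. The fibers of $T_A\to Y'$ are nonempty linear spaces, so
$T_A$ is connected. If $\dim T_A\le n$, then $T_A$ is a local complete
intersection of pure dimension $n$, and adjunction gives
\begin{equation}\label{eq:KT}
K_{T_A}=(2-n)H .
\end{equation}

We denote the contraction $\wedge^2V\otimes V^*\to V$ by a dot. A nonzero
decomposable $p\in\wedge^2V$ defines a pencil in $|M|$, whose base scheme is
$F_p:=\{p\cdot z=0\}\subset\Bl$.

\begin{lem}\label{lem:T}
\begin{enumerate}
\item For Type $I\!R$, $q$ has no zero on $\mP(W)$. For Type $R$, the fiber of
$T\to\mP(W)$ over a zero of $q$ has dimension at least two.
\item Over $\{q\ne0\}\subset\mP(W)$, the projection $T\to\Bl\times\mP(W)$ is an
isomorphism onto the subscheme $\{q(x)\cdot z=0\}$. In particular the fiber over
$[x]$ is $F_{q(x)}$.
\item The scheme $F_p$ is a curve for all but finitely many
$[p]\in\mathrm G(2,V)$.
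\end{enumerate}
\end{lem}

\begin{proof}
For Type $R$, the equations of $T$ are $x_1(z)=x_2(z)=0$, which gives (1) and (2).

For Type $I\!R$, suppose that \eqref{eq:spin} is not onto. Then on a hyperplane of
$V^*$ we have $\gamma(v)x=\lambda(v)x$ with $\lambda$ linear, and so $b=\lambda^2$
there. This gives $\rank b\le3$, a contradiction, and (1) follows. The equation of
$T$ is $\gamma(z)x=sx$. It determines $s$ and implies $s^2=b(z)$. So $T$ is
isomorphic to the subscheme of $\Bl\times\mP(W)$ where $z$ lies in the kernel of
the surjection \eqref{eq:spin}, which is the kernel of $q(x)$.

For (3), a pencil with a fixed component consists either of the cones with vertex
some $\mathsf q_i$, or of the quadrics containing the plane through three of the
points.
\end{proof}

\subsection{The curve $C$ as a degeneracy locus}

In this subsection $\dim A=3$. Let $C_A\subset Y'$ be the scheme defined by the
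maximal minors of $A\otimes\sO_{Y'}\to\sQ$. For Type $I\!R$ we can write
$A=x^\perp$. The cokernel of this map is then that of
$\langle x,\cdot\,\rangle\colon\sE\to\sO_{Y'}$, and therefore
\begin{equation}\label{eq:CA}
C_{x^\perp}=\{(\gamma(z)+s)x=0\}.
\end{equation}
This is the image under $\iota$ of the fiber of $T$ over $[x]$, so it projects
isomorphically onto $F_{q(x)}$.

\begin{lem}\label{lem:CA}
\begin{enumerate}
\item The scheme $C_A$ is nonempty. If it has dimension one, then it is connected
and Cohen--Macaulay, and $(L\cdot C_A,\,P_i\cdot C_A,\,p_a(C_A))$ equals
$(12,3,7)$ for Type $R$ and $(4,1,1)$ for Type $I\!R$.
\item If $C_A$ is a smooth curve, then its image in $Y$ has the properties
required of $C$ in Definition~\ref{def:types}.
\item $T_A$ is a smooth $3$-fold if and only if $C_A$ is a smooth curve. In that
case $T_A$ is the blow-up of $Y'$ along $C_A$, and has Picard number $7$.
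\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $\dim C_A\le1$, allowing $C_A$ to be empty. View $C_A$ in $\Bl$,
with ideal sheaf $\mathcal I$. According to the type, we have the Hilbert--Burch
or the Koszul resolution
\begin{gather*}
0\to\sO(-3M)^{\oplus2}\to\sO(-2M)^{\oplus3}\to\mathcal I\to0,\\
0\to\sO(-2M)\to\sO(-M)^{\oplus2}\to\mathcal I\to0 .
\end{gather*}
So $C_A$ is Cohen--Macaulay of class $3M^2$ or $M^2$, and in particular nonempty.
For $k>0$ and $j<3$ we have $H^j(-kM)=0$, while $h^3(-kM)=h^0((k-2)M)$. Hence
$H^1(\mathcal I)=0$, which gives connectedness. Also $p_a=h^2(\mathcal I)$ equals
$2\cdot5-3=7$ or $1$.

(2) The number $P_i\cdot C_A$ is the multiplicity of the image at the point over
$\mathsf q_i$. It remains to see that the triple points of Type $R$ are
non-planar. Otherwise the scheme $C_A\cap P_i$ of length three would lie on a
line of $P_i$. This is impossible, since it is cut out by conics.

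(3) Suppose that $A\otimes\sO\to\sQ$ vanishes at $y\in Y'$. Then the minors vanish
to order two at $y$. Moreover, along $\{y\}\times\mP(A)$ the Jacobian of the two
equations of $T_A$ is a $2\times3$ matrix of linear forms on $\mP^2$, and so drops
rank somewhere. Thus both conditions fail. Near a point where the rank is one,
$C_A=\{f_1=f_2=0\}$ and $T_A=\{t_1f_1+t_2f_2=0\}\subset Y'\times\mP^1$. Both
conditions then say that $df_1$ and $df_2$ are independent along $C_A$, and in
that case $T_A$ is the blow-up.
\end{proof}

\begin{prop}\label{prop:center}
Let $X$ be of Type $R$ or $I\!R$, and let $C'\subset Y'$ be the strict transform
of $C$. Then $C'$ is smooth and equals $C_A$ for some $A$. For Type $I\!R$, we may
first have to compose $\widetilde f$ with the covering involution of $Y$.
\end{prop}

\begin{proof}
\textbf{Type $R$.} We first show that every quartic surface containing $C$ is
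integral. Such a quartic gives a member of
$|4\widetilde L-\widetilde E|=|-K_{\widetilde X}|$. By \eqref{eq:L} we have
$\widehat E_{\widetilde X}=7\widetilde L-2\widetilde E$, so the image of this
divisor in $\mP^3$ has degree $7$ and is not a component of the quartic. Hence
every component of the quartic appears, with its multiplicity, in a member of
$|-K_X|$. That member is a prime divisor because $X$ is prime.

Next we use the classical construction of a scroll from a pencil. Let $D$ be the
normalization of $C'$. It has genus $7$, and $\deg M|_D=24-15=9$. A quadric
containing $C$ would be singular at the five non-planar points, which span
$\mP^3$. So $V\to H^0(D,M)$ is injective. The class $J=K_D-M$ has degree $3$, and
$h^0(J)=h^0(D,M)-3\ge2$. By Clifford's theorem $h^0(J)=2$, so $V=H^0(D,M)$.
Riemann--Roch also gives $h^0(M-J)=h^0(2J)\ge3$.

Multiply a basis of $H^0(J)$ by three independent sections of $M-J$. This gives a
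$2\times3$ matrix with entries in $V$, which is $1$-generic because $D$ is
integral. Its columns span a $3$-dimensional subspace $A\subset V\oplus V$, and
its minors vanish on $C'$. Thus $C'\subset C_A$.

The minors define an irreducible nondegenerate surface in $\mP(V^*)$, so $C_A$
contains none of the planes $P_i$. It contains no other surface either, because
two independent minors give distinct integral quartics through $C$. So
Lemma~\ref{lem:CA}~(1) applies. The curves $C'\subset C_A$ have the same degree
for the ample class $L+M$, and $C_A$ is Cohen--Macaulay. Hence $C'=C_A$. This
curve has arithmetic and geometric genus $7$, so it is smooth.

\smallskip
\noindent\textbf{Type $I\!R$.} Here $C'\simeq C$ is elliptic and
$M\cdot C'=8-5=3$. Since $\det\sE^*=M$, Riemann--Roch gives
\[
h^0(\sE^*|_{C'})=3+h^0(\sE|_{C'}).
\]
If $h^0(\sE|_{C'})=0$, then some nonzero form $\langle x,\cdot\,\rangle\in W^*$
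vanishes on $\sE|_{C'}$, so $(\gamma(z)+s)x=0$ on $C'$. Otherwise $\sE|_{C'}$
contains a constant vector $x\ne0$, so $(\gamma(z)-s)x=0$ on $C'$. Applying
$\iota$ in the second case, we get $C'\subset C_{x^\perp}\simeq F_{q(x)}$ by
\eqref{eq:CA}.

The image of $C'$ in $\mP^3$ is therefore a quartic curve of geometric genus one.
It passes through the five points and lies on the pencil of quadrics $q(x)$. As it
is not planar, these quadrics are irreducible, and it is their complete
intersection. So it has arithmetic genus one and is smooth. Two quadrics of the
pencil thus meet transversally along it, and $F_{q(x)}$ is its strict transform.
Hence $C'=C_{x^\perp}$.
\end{proof}

\section{A family of curves over the cone over $\mathrm G(2,5)$}\label{sec:cone}

\subsection{Basics}

For $m\ge5$, let $N_m$ be the space of skew-symmetric $m\times m$ matrices
$(a_{ij})$ modulo those of the form $(b_i-b_j)$. The sums
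$c_{ijk}:=a_{ij}+a_{jk}+a_{ki}$ are linear forms on $N_m$. Take auxiliary variables
$\wp_{ij}=\wp_{ji}$ for $i\ne j$, and consider the equations
\begin{equation}\label{eq:FS}
c_{ijk}^2=\wp_{ij}+\wp_{jk}+\wp_{ki}\qquad(i,j,k\text{ distinct}).
\end{equation}
They imitate the identity
$(\zeta(u)+\zeta(v)+\zeta(w))^2=\wp(u)+\wp(v)+\wp(w)$ for $u+v+w=0$.

The ten equations on any five indices can be solved uniquely for the ten unknowns
$\wp_{ij}$. Indeed $6\wp_{ij}=2\tau_0-\tau_1+2\tau_2$, where $\tau_e$ is the sum of
the $c^2$ over the triples that share $e$ indices with $\{i,j\}$. Eliminating the
$\wp_{ij}$, we see that \eqref{eq:FS} defines a cone
\[
U_m\subset N_m,
\]
cut out by $\binom m3-\binom m2$ quadrics. It is invariant under $\mathfrak S_m$,
and $U_5=N_5$. Forgetting the last index gives a morphism $U_{m+1}\to U_m$.

\begin{lem}\label{lem:U6}
\begin{enumerate}
\item The fiber of $U_{m+1}\to U_m$ over $0$ is the cone over $m$ points in
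linearly general position in $\mP^{m-2}$, which $\mathfrak S_m$ permutes in the
natural way.
\item In suitable linear coordinates, $U_6\subset N_6$ is the cone over
$\mathrm G(2,5)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The kernel of $N_{m+1}\to N_m$ is $\mC^m/\mC(1,\dots,1)$, with coordinates
$y_i=a_{m+1,i}$. On it \eqref{eq:FS} reduces to
$(y_i-y_j)^2=\wp_{m+1,i}+\wp_{m+1,j}$. If we normalize $y_m=0$, this says that the
products $y_iy_j$ $(i<j<m)$ are all equal. These are the quadrics through the
images of the $m$ unit vectors.

(2) Normalize $a_{i6}=0$, and read the indices $1,\dots,5$ modulo $5$. Put
\[
\alpha_k=a_{k+2,k+3},\quad\beta_k=a_{k-1,k+1},\quad
e_k=\alpha_k+\beta_k,\quad d_k=\alpha_k-\beta_k .
\]
Define a skew-symmetric matrix $(p_{ij})$ by $p_{k,k+1}=e_k+e_{k+1}$ and
$p_{k,k+2}=d_k+d_{k+2}$. These ten forms are coordinates on $N_6$. In the
alternating sum
\[
c_{512}^2-c_{513}^2-c_{542}^2+c_{543}^2-c_{612}^2+c_{613}^2+c_{642}^2-c_{643}^2
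\]
the right-hand sides of \eqref{eq:FS} cancel, so it is one of the quadrics defining
$U_6$. It equals
\begin{align*}
&(\alpha_3+\alpha_4-\beta_1)^2-(\alpha_3+\beta_2+\beta_4)^2
-(\alpha_2+\beta_1+\beta_3)^2+(\alpha_1+\alpha_2-\beta_4)^2\\
&\qquad-\alpha_4^2+\beta_2^2+\beta_3^2-\alpha_1^2\\
&=2(\alpha_1\alpha_2+\alpha_3\alpha_4-\beta_1\beta_3-\beta_2\beta_4
-\alpha_1\beta_4-\alpha_4\beta_1)\\
&\qquad-2\alpha_2(\beta_1+\beta_3+\beta_4)-2\alpha_3(\beta_1+\beta_2+\beta_4)\\
&=-(e_1+e_2)(e_3+e_4)+(d_1+d_3)(d_2+d_4)+(d_1+d_4)(e_2+e_3)\\
&=-(p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}).
\end{align*}
Cyclic shifts give all five Pl\"ucker quadrics. They are linearly independent, and
$U_6$ is cut out by $20-15=5$ quadrics.
\end{proof}

Write $N_6=\wedge^2V_0$ with $\dim V_0=5$, and put
\[
\Phi(p):=\half\,p\wedge p\in\wedge^4V_0\simeq V_0^*,\qquad
\Lambda:=\ker(N_6\to N_5)\simeq\mC^4 .
\]
Then $U_6=\{\Phi=0\}$. By Lemma~\ref{lem:U6}~(1), the components of $\Phi|_\Lambda$
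form a basis of the quadrics through five points in general position in
$\mP(\Lambda)$. \emph{From now on we identify $\mP(\Lambda)$ with $\mP^3$, these
points with $\mathsf q_1,\dots,\mathsf q_5$, and $V_0$ with $V$.} Away from the
five points, $z$ is then given by $[r]\mapsto[\Phi(r)]$.

\subsection{The family $U_7\to U_6$}

On $N_7$ normalize $a_{i6}=0$ for $i\le5$, and $a_{75}=0$. A point of $N_7$ is then
a triple
\[
(q,r,u)\in N_6\oplus\Lambda\oplus\mC .
\]
Here $q$ is obtained by forgetting the index $7$, the coordinates of $r$ are
$r_i=a_{7i}$ for $i\le5$ (so $r_5=0$), and $u=a_{76}$. Forgetting the index $6$
instead, and renaming $7$ as $6$, gives $q+r$. Let
$\mathsf p_1,\dots,\mathsf p_6\in\mP(\Lambda\oplus\mC)$ be the points of
Lemma~\ref{lem:U6}~(1) for $m=6$. Then $\mathsf p_6$ is the point $r=0$, and
$[r]=\mathsf q_i$ at $\mathsf p_i$ for $i\le5$.

\begin{lem}\label{lem:U7}
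There is a quadratic map $g\colon N_6\oplus\Lambda\to\Lambda$ such that $U_7$ is
defined by
\[
\Phi(q)=\Phi(q+r)=0,\qquad ur=g(q,r).
\]
Where $r\ne0$, forgetting $u$ maps $U_7$ isomorphically onto the scheme
$\{\Phi(q)=\Phi(q+r)=0\}$.
\end{lem}

\begin{proof}
The equations \eqref{eq:FS} that do not involve both $6$ and $7$ amount to
$\Phi(q)=\Phi(q+r)=0$, together with expressions for all $\wp_{ij}$ other than
$\wp_{67}$ as quadratic forms in $(q,r)$. The remaining five are
$(u-r_i)^2=\wp_{67}+\wp_{6i}+\wp_{7i}$. Subtracting the one for $i=5$ gives
\[
ur_i=g_i:=\half\,(r_i^2-\wp_{6i}-\wp_{7i}+\wp_{65}+\wp_{75})\qquad(1\le i\le4).
\]
We must show that the first group of equations implies $r_ig_j=r_jg_i$.

Fix distinct $i,j,k\le5$, and let all sums run over their cyclic permutations. For
two further indices $a,b$ put $t_i=c_{abi}$ and
\[
\Delta_{ab}:=\sum(t_i-t_j)(t_k^2-\wp_{ak}-\wp_{bk}),\qquad
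\Psi_a:=\sum(c_{aij}^3-3\wp_{ij}c_{aij}).
\]
We have $t_i-t_j=c_{bij}-c_{aij}$ and
$\sum(t_i-t_j)t_k^2=-\frac13\sum(t_i-t_j)^3$. By \eqref{eq:FS}, $-\wp_{ak}$ differs
from $c_{aij}^2-\wp_{ij}$ by a term symmetric in $i,j,k$, which contributes nothing
to $\Delta_{ab}$. The same holds for $b$. Hence
\[
\Delta_{ab}=\sum(c_{bij}-c_{aij})
\Bigl(c_{aij}^2+c_{bij}^2-\tfrac13(c_{bij}-c_{aij})^2-2\wp_{ij}\Bigr)
=\tfrac23(\Psi_b-\Psi_a).
\]
If $\{a,b\}\neq\{6,7\}$, then $t_k^2-\wp_{ak}-\wp_{bk}=\wp_{ab}$, and so
$\Delta_{ab}=0$. Choosing $l\le5$ different from $i,j,k$, we get
$\Psi_6=\Psi_l=\Psi_7$. Therefore $\Delta_{76}=0$. For $k=5$ this reads
$2(r_ig_j-r_jg_i)=0$.
\end{proof}

\begin{prop}\label{prop:free}
Let $\lambda$ be a linear form in $(r,u)$ which vanishes at no $\mathsf p_i$. Then
$\mC[U_7]$ is a free module of rank six over the polynomial ring
$\mC[U_6][\lambda]$.
\end{prop}

\begin{proof}
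The coordinate ring of the six points is free of rank six over $\mC[\lambda]$. By
the graded Nakayama lemma, $\mC[U_7]$ has six generators over $\mC[U_6][\lambda]$.
It suffices to show that every fiber of $U_7\to U_6$ has degree at least six over
the $\lambda$-line. Indeed, the coefficients of a relation among the generators
then vanish on a dense subset of the variety $U_6\times\mC$.

The fiber over $q$ is the affine part $t=1$ of
\[
\{[t,r,u]\mid(tq,r,u)\in U_7\}\subset\mP^5,
\]
which meets the hyperplane $t=0$ in $\mathsf p_1,\dots,\mathsf p_6$. Near
$\mathsf p_i$ with $i\le5$, Lemma~\ref{lem:U7} identifies this scheme with
$\{\Phi(tq+r)=0\}\subset\mP^4$. The latter has dimension at least one at each of
its points, since $U_6$ has codimension three in $N_6$. So every fiber has a
branch tending to $\mathsf p_i$, for each $i\le5$. By the $\mathfrak S_6$-symmetry
the same holds for $\mathsf p_6$. The function $\lambda$ has a pole on each of
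these six branches.
\end{proof}

\section{The key varieties $\mathscr R$ and $\mathscr{IR}$}\label{sec:key}

\subsection{Constructing the key varieties}

Fix one of the two types. We pull back $U_7\to U_6$ by the quadratic map
$q\colon W\to U_6$ of Section~\ref{sec:proj}.

\begin{defn}
Let $A\subset W$ be a subspace of dimension $n\ge3$. Give $x\in A$ weight one and
$(r,u)$ weight two. Let $R_A$ be the quotient of $\mC[x,r,u]$ by the nine equations
\begin{equation}\label{eq:key}
\Phi(r)+q(x)\wedge r=0,\qquad ur=g(q(x),r),
\end{equation}
and let $\Sigma_A:=\Proj R_A\subset\mP(1^n,2^5)$. We set $\mathscr R:=\Sigma_W$ for
Type $R$, and $\mathscr{IR}:=\Sigma_W$ for Type $I\!R$.
\end{defn}

The locus $\{x=0\}\subset\Sigma_A$ consists of $\mathsf p_1,\dots,\mathsf p_6$. Let
$\Sigma_A^\sharp$ be the blow-up of $\Sigma_A$ at these points.

\begin{lem}\label{lem:Sigma}
\begin{enumerate}
\item The ring $R_A$ is Gorenstein with canonical module $R_A(2-n)$. The scheme
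$\Sigma_A$ is reduced and connected, of dimension $n$ and degree $3$, and each
$\mathsf p_i$ is a $\half$-singularity.
\item The scheme $\Sigma_A^\sharp$ is connected and Gorenstein, and $x$ defines a
morphism $\pi\colon\Sigma_A^\sharp\to\mP(A)$. We have
$K_{\Sigma_A^\sharp}=(2-n)H$ and $\rank\Pic\Sigma_A^\sharp\ge7$. Moreover
$\Sigma_A^\sharp$ is the preimage of $\mP(A)$ in $\Sigma_W^\sharp$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:free}, $R_A$ is free of rank six over $\mC[x,\lambda]$.
This gives the dimension and the degree, and connectedness follows since $R_A$ has
depth at least two. The coordinates $x$ form a regular sequence. The quotient by
them is the ring of the six points with doubled grading, which is Gorenstein with
$a$-invariant $2$. This gives the canonical module.

The slice $\{\lambda=1\}\subset\Spec R_A$ is flat over $A$, and its fiber over $0$
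consists of six reduced points. So it is \'etale over $A$ at these points. Thus
$x$ identifies the germ $(\Sigma_A,\mathsf p_i)$ with $(A/\{\pm1\},0)$. Every
component of the Cohen--Macaulay scheme $\Sigma_A$ meets $\{x=0\}$, so $\Sigma_A$
is reduced.

This local description also shows that $\pi$ is a morphism, and that the blow-up
commutes with passing from $W$ to $A$. Away from the six points $\mC^*$ acts
freely on the cone, so there $\Sigma_A$ is Gorenstein with canonical sheaf
$\sO(2-n)$. If $E$ is the sum of the six exceptional divisors, then
$H=\sO(1)-\frac12E$ and
\[
K_{\Sigma_A^\sharp}=\sO(2-n)+\tfrac{n-2}2E=(2-n)H .
\]
Finally, $\sO(2)$ and the six exceptional divisors are numerically independent.
\end{proof}

In particular, the $3$-dimensional linear sections of $\Sigma_W$ are exactly the
$\Sigma_A$ with $\dim A=3$.

\subsection{The birational map to $T$}

\begin{lem}\label{lem:open}
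The map $[x,r,u]\mapsto([r],[x])$ identifies the open subscheme
$\Omega_A:=\{\Phi(r)\ne0\}$ of $\Sigma_A\setminus\{\mathsf p_1,\dots,\mathsf p_6\}$
with an open subscheme of $T_A$. If $q|_A\not\equiv0$, then $\Omega_A$ is nonempty.
\end{lem}

\begin{proof}
Write $q=q(x)$. Substitute $p=q+tr$ in the Pfaffian identity $p\cdot\Phi(p)=0$.
Since $\Phi(q)=0$, the coefficients of $t$ and $t^2$ give
\begin{equation}\label{eq:polar}
q\cdot(q\wedge r)=0,\qquad q\cdot\Phi(r)+r\cdot(q\wedge r)=0 .
\end{equation}
On $\Omega_A$ we may forget $u$ by Lemma~\ref{lem:U7}, which leaves the conditions
$q\wedge r=-\Phi(r)\ne0$. They imply $q\ne0$, and $q\cdot\Phi(r)=0$ by
\eqref{eq:polar}. By Lemma~\ref{lem:T}~(2), we obtain a morphism from $\Omega_A$ to
the open subscheme of $T_A$ where $\Phi(r)\ne0$ and $q\wedge r\ne0$.

On that subscheme, both $q$ and $r$ lie in $\wedge^2K$, where
$K=\ker\Phi(r)\subset V$ is a subbundle of rank four. Hence $q\wedge r$ and
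$\Phi(r)$ both generate $\wedge^4K$, and $q\wedge r=-w\,\Phi(r)$ for a unit $w$. The
inverse morphism is $([r],[x])\mapsto[x,wr]$.

Now let $q=q(x)\ne0$. Since $\Phi(\Lambda)$ spans $V^*$, the second identity in
\eqref{eq:polar} shows that $q\wedge\Lambda\ne0$. So $q\wedge r\ne0$ at some
$\mathsf q_i$. On the branch tending to $\mathsf p_i$ found in the proof of
Proposition~\ref{prop:free}, we then have $\Phi(r)=-t\,q\wedge r\ne0$ for small
$t\ne0$.
\end{proof}

\subsection{Comparison of crepant models}

The next lemma is our only tool for controlling singularities. Note that $Z'$ is
not assumed to be irreducible or normal.

\begin{lem}\label{lem:compare}
Let $Z$ be a smooth projective variety with finitely generated Picard group, and
let $Z'$ be a connected projective Gorenstein scheme. Let both be equipped with
morphisms to a projective space $\mP$. Assume that
\begin{enumerate}
\item[(a)] $\omega_Z$ and $\omega_{Z'}$ are the pull-backs of the same line bundle
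$\sO_\mP(k)$;
\item[(b)] $Z$ and $Z'$ have a common nonempty open subscheme $\Omega$ over $\mP$;
\item[(c)] $\rank\Pic Z'\ge\rank\Pic Z$.
\end{enumerate}
Then $Z'$ is a normal $\mQ$-factorial terminal variety, and $Z\dashrightarrow Z'$
is an isomorphism in codimension one. If $\dim Z=3$, then $Z'$ is smooth.
\end{lem}

\begin{proof}
Let $\nu\colon Z^\nu\to Z'$ be the normalization of the closure of $\Omega$, and let
$Z^+$ be a common resolution of $Z$ and $Z^\nu$. A generator $\theta$ of
$\omega_Z(-k)$ pulls back to a section of $\omega_{Z^+}(-k)$, which vanishes exactly
along the divisors exceptional over $Z$. Thus $\theta$ gives a section of
$\omega_{Z^\nu}(-k)$.

The scheme $Z'$ is connected and Cohen--Macaulay, hence equidimensional. Duality
for the finite morphism $\nu$ and (a) give
\[
H^0(\omega_{Z^\nu}(-k))=\Hom(\nu_*\sO_{Z^\nu},\omega_{Z'}(-k))
\simeq\Hom(\nu_*\sO_{Z^\nu},\sO_{Z'}).
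\]
Let $\varphi$ be the homomorphism corresponding to $\theta$. The global function
$\varphi(1)$ is nonzero on $\Omega$, so it is not nilpotent. Since $Z'$ is connected
and projective, it is a unit. Thus $\sO_{Z'}\to\nu_*\sO_{Z^\nu}$ is a split
injection. It follows that $Z'$ is integral. The complementary summand is both
torsion and torsion free, so it is zero and $Z'$ is normal.

Now $\theta$ is a nonzero section of the trivial bundle $\omega_{Z'}(-k)$, so it
generates this bundle. Hence
\begin{equation}\label{eq:crepant}
K_{Z^+/Z}=K_{Z^+/Z'} .
\end{equation}
In particular no prime divisor of $Z'$ is exceptional over $Z$. So push-forward is
a surjection $\Pic Z=\Cl Z\to\Cl Z'$. If a divisor of $Z$ were contracted, its
class would be an element of infinite order in the kernel. But by (c),
\[
\rank\Pic Z\le\rank\Pic Z'\le\rank\Cl Z'\le\rank\Pic Z .
\]
So no divisor is contracted, and $Z'$ is $\mQ$-factorial. It is terminal by
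\eqref{eq:crepant}.

Let $\dim Z=3$, and let $\Delta$ be the transform on $Z$ of a general very ample
divisor on $Z'$. Run the $(K_Z+\varepsilon\Delta)$-MMP over $\mP$. Since $\Delta$ is
mobile and big and $K_Z$ is trivial over $\mP$, every step is a flop, so the end
product is smooth. By the base point free theorem it has a morphism to $Z'$, the
ample model of $\Delta$. This morphism is small, and so it is an isomorphism because
$Z'$ is $\mQ$-factorial.
\end{proof}

\begin{prop}\label{prop:key}
The schemes $\mathscr R\subset\mP(1^{10},2^5)$ and $\mathscr{IR}\subset\mP(1^4,2^5)$
are terminal $\mQ$-factorial $\mQ$-Fano varieties of dimensions $10$ and $4$, with
anticanonical classes $\sO(8)$ and $\sO(2)$.
\end{prop}

\begin{proof}
By \eqref{eq:KT} and Lemmas \ref{lem:Sigma} and \ref{lem:open}, we may apply
Lemma~\ref{lem:compare} to $Z=T$ and $Z'=\Sigma_W^\sharp$. So $\Sigma_W$ is a variety
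which is $\mQ$-factorial and terminal away from the $\mathsf p_i$. The
$\half$-singularities $\mathsf p_i$ have these properties too. The rest is
Lemma~\ref{lem:Sigma}~(1).
\end{proof}

\subsection{The $\mathfrak S_6$-action on $\mathscr R$}

\begin{prop}\label{prop:S6}
For Type $R$, the group $\mathfrak S_6$ acts on $R_W$ by graded automorphisms, and it
permutes $\mathsf p_1,\dots,\mathsf p_6\in\mathscr R$ in the natural way.
\end{prop}

\begin{proof}
Each $\sigma\in\mathfrak S_6$ acts linearly on $N_6=\wedge^2V$ and preserves the cone
over $\mathrm G(2,V)$. So it acts as $\wedge^2h_\sigma$, where
$h_\sigma\in\mathrm{GL}(V)$ is unique up to sign. Since $\dim V$ is odd,
\[
\rho(\sigma):=\det(h_\sigma)\,h_\sigma,\qquad\chi(\sigma):=\det(h_\sigma)^2
\]
do not depend on the sign. They are therefore homomorphisms, and
$\wedge^2\rho(\sigma)=\chi(\sigma)\sigma$. The action on
$\Spec R_W=W\times_{U_6}U_7$ is given by
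\[
(x_1,x_2;\,a)\mapsto\bigl(\rho(\sigma)x_1,\rho(\sigma)x_2;\,\chi(\sigma)\sigma(a)\bigr).
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

After Propositions \ref{prop:key} and \ref{prop:S6}, only the assertions on linear
sections remain. In this section $A\subset W$ has dimension three.

\subsection{Preliminary results}

\begin{prop}\label{prop:equiv}
The following conditions are equivalent, and they hold for general $A$:
\begin{enumerate}
\item[(i)] $C_A$ is a smooth curve;
\item[(ii)] $\Sigma_A$ has only six $\half$-singularities, that is,
$\Sigma_A^\sharp$ is smooth.
\end{enumerate}
When they hold, the map $\Sigma_A^\sharp\dashrightarrow T_A$ of Lemma~\ref{lem:open}
is an isomorphism in codimension one, and $\Sigma_A^\sharp$ has Picard number $7$.
\end{prop}

\begin{proof}
Assume (i). By Lemma~\ref{lem:CA}~(3), $T_A$ is a smooth $3$-fold of Picard number
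$7$. By Lemma~\ref{lem:T}~(1), $q|_A\not\equiv0$. So Lemma~\ref{lem:compare} applies to
$Z=T_A$ and $Z'=\Sigma_A^\sharp$, and gives (ii) and the last assertion. For general
$A$, the scheme $T_A$ is a smooth $3$-fold by Bertini's theorem, so (i) holds.

Assume (ii). The preimages $\Sigma_A^\sharp\subset\Sigma_W^\sharp$ form a projective
family over $\mathrm G(3,W)$. It is flat, since its total space is Cohen--Macaulay and
all its fibers have dimension three. So the smooth members are parametrized by a
connected open set, and are diffeomorphic to one another. Each of them resolves a
$\mQ$-Fano $3$-fold, so has $H^1(\sO)=H^2(\sO)=0$ and $\Pic=H^2(\,\cdot\,,\mZ)$.
Comparing with a general member, we find that $\Pic\Sigma_A^\sharp$ is finitely
generated of rank $7$.

Next, $q$ has no zero on $\mP(A)$. Otherwise the smooth $3$-fold $\Sigma_A^\sharp$
would contain the cone over the six points, whose vertex has embedding dimension five.
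So $q$ defines a finite morphism $\mP(A)\to\mathrm G(2,V)$. By Lemma~\ref{lem:T}~(2)
and (3), $\dim T_A\le3$. Thus $T_A$ is a connected Gorenstein scheme satisfying
\eqref{eq:KT}.

Since $C_A\ne\emptyset$, the surjection $T_A\to Y'$ contracts a curve on which $H$ is
positive. Hence $\rank\Pic T_A\ge7$. Now Lemma~\ref{lem:compare} applies in the other
direction, to $Z=\Sigma_A^\sharp$ and $Z'=T_A$. So $T_A$ is smooth, which gives (i).
\end{proof}

\begin{prop}\label{prop:link}
Under the conditions of Proposition~\ref{prop:equiv}, $X:=\Sigma_A$ is of Type $R$,
respectively $I\!R$, with respect to $\mathsf p_6$. Its link ends at $Y$, and the
center $C$ is the image of $C_A$.
\end{prop}

\begin{proof}
\emph{Step 1: $X$ is prime of genus one.} By Lemma~\ref{lem:Sigma} and
Proposition~\ref{prop:equiv}, $X$ is a $\mQ$-factorial $\mQ$-Fano $3$-fold of Picard
number one, with $-K_X=\sO(1)$, $(-K_X)^3=3$ and $h^0(-K_X)=3$. The exceptional divisors
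$E_i\subset\Sigma_A^\sharp$ have $E_i^3=4$. The pull-back of a Weil divisor $D$ on $X$
differs from an integral divisor by a sum of some of the $\half E_i$, so $2D^3\in\mZ$.
If $-K_X\equiv dD$ with $d$ a positive integer, then $6/d^3\in\mZ$, and so $d=1$.

\smallskip
\emph{Step 2: two linear systems on $\widehat X$.} Let
$\widehat f\colon\widehat X\to X$ be the blow-up of $\mathsf p_6$, and let
$O=\widehat f^*\sO(1)$. Then
\[
-K_{\widehat X}=O-\half\widehat E,\qquad O^3=3,\qquad\widehat E^3=4 .
\]
By \eqref{eq:key}, the locus $\{r=0\}\subset X$ is the cone in $\mP(1^3,2)$ with vertex
$\mathsf p_6$ over
\[
S:=\{g(q(x),0)=0\}\subset\mP(A).
\]
Here $S\ne\mP(A)$, since $X$ is irreducible and contains $\mathsf p_1$. Let
$\Xi\subset\widehat X$ be the union of the strict transforms $\ell$ of the rulings of
this cone. They satisfy $O\cdot\ell=\frac12$ and $\widehat E\cdot\ell=1$, so
$K_{\widehat X}\cdot\ell=0$.

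The coordinates $r$ and the quadratic forms in $x$ span a free subsystem of
$|-2K_{\widehat X}|$. Its morphism is injective on $\widehat E$, and also on
$\{r\ne0\}$ by Lemma~\ref{lem:U7}. Hence $-K_{\widehat X}$ is nef and big, and the
morphism $\widehat g$ to the anticanonical model contracts exactly the curves $\ell$.

In the orbifold chart $u=1$ at $\mathsf p_6$, the coordinates $r$ are even functions of
$x$ vanishing at $0$. The equation $r=g(q(x),r)$ then gives
\[
r=g(q(x),0)+(\text{terms of degree at least }6),
\]
and the leading term is a nonzero quartic. So the coordinates $r$ span a subsystem of
$|\widehat L|$, where
\[
\widehat L:=2O-2\widehat E=-2K_{\widehat X}-\widehat E,
\]
and its base locus is exactly $\Xi$. Note that $\widehat L\cdot\ell=-1$.

\smallskip
\emph{Step 3: $\widehat g$ is a flopping contraction.} Since $\widehat L^3=24-32<0$, the
base locus $\Xi$ is nonempty. Suppose that it contains a prime divisor $G$. By Step~1,
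$G\equiv dO-e\widehat E$ with $d$ a positive integer. As $G$ is contracted,
$0=K_{\widehat X}^2\cdot G=3d-e$. Thus $G\cdot\ell=-5d/2$. On the other hand, $G$ is a
$\mP^1$-bundle over a curve in $S$, so adjunction gives $G\cdot\ell=-2$ for a general
fiber $\ell$. This is a contradiction. Since $\widehat X$ has Picard number two,
$\widehat g$ is a flopping contraction.

\smallskip
\emph{Step 4: the end of the link.} Let $\widetilde X$ be the flop, and let
$\widetilde L$ be the transform of $\widehat L$. It satisfies \eqref{eq:L}. Its base
locus lies in the flopped curves, on which it is positive. So $\widetilde L$ is nef, and
it is semiample by the base point free theorem.

For $i\le5$, the map $[r]$ sends $E_i\subset\Sigma_A^\sharp$ to the point $\mathsf q_i$.
The only prime divisor of $T_A$ over $\mathsf q_i$ is the preimage of $P_i$. So by
Proposition~\ref{prop:equiv}, $\widetilde X$ is isomorphic in codimension one to the
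complement of these five divisors in $T_A$. That complement is the blow-up of
$Y\setminus\{\text{five points}\}$ along the image of $C_A$. Under this identification
$\widetilde L$ corresponds to $L$, since both give the map $[r]$ without fixed
components. Hence $\widetilde L$ has the same section ring as $\sO_Y(1)$, and it defines
a birational morphism $\widetilde f\colon\widetilde X\to Y$ with
$\widetilde L=\widetilde f^*\sO_Y(1)$.

This morphism contracts exactly one divisor, onto the image $C$ of $C_A$. It is extremal
because $\widetilde X$ has Picard number two. It is $K$-negative because
$-K_{\widetilde X}$ is nef and vanishes only on the other extremal ray. Finally, $C$ has
the required properties by Lemma~\ref{lem:CA}~(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (1-1) and (2-1)}

Let $X_0$ be of Type $R$ or $I\!R$, with link ending in $\widetilde X_0\to Y$ and with
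center $C$. By Proposition~\ref{prop:center}, we may assume that the strict transform of
$C$ is a smooth curve $C_A$. By Propositions \ref{prop:equiv} and \ref{prop:link}, the
linear section $X=\Sigma_A$ has a link ending in $\widetilde X\to Y$ with the same center.

A divisorial contraction of a terminal $3$-fold onto a curve is the blow-up of that curve
over its generic point. So $\widetilde X_0$ and $\widetilde X$ are isomorphic in
codimension one over $Y$. Hence $\widehat X_0$ and $\widehat X$ are isomorphic in
codimension one. By \eqref{eq:L}, the exceptional divisor of $\widehat X_0\to X_0$
corresponds to an effective divisor in the class of $\widehat E$, and the only such
divisor is $\widehat E$. Therefore $X_0$ and $X$ are isomorphic in codimension one. Their
anticanonical classes are ample, so $X_0\simeq X$. \qed

\subsection{Proof of Theorem \ref{thm:main} (1-2) and (2-2)}

A linear section as in the theorem is a $3$-fold $\Sigma_A$ satisfying condition (ii) of
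Proposition~\ref{prop:equiv}. By Proposition~\ref{prop:link}, it is of the stated type
with respect to $\mathsf p_6$. This proves (2-2), the specified singularity being
$\mathsf p_6$.

For (1-2), fix $i$ and choose $\sigma\in\mathfrak S_6$ with
$\sigma(\mathsf p_i)=\mathsf p_6$. By Proposition~\ref{prop:S6}, $\sigma(\Sigma_A)$ is
again a linear section with only six $\half$-singularities. It is of Type $R$ with respect
to $\mathsf p_6$, so $\Sigma_A$ is of Type $R$ with respect to $\mathsf p_i$. \qed

\end{document}
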